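\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\mrm}{\mathrm}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title{Precompact families and greedy subseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Borodulin-Nadzieja and Farkas: a cover of $\om$ by finite sets is precompact iff its Banach space is $c_0$-saturated, iff this space does not contain $\ell_1$, iff none of the non-trivial ideals it generates is $F_\sigma$. Both substantial implications follow from one greedy construction of a bounded divergent subseries, which needs neither ordinal ranks nor the structure theory of analytic P-ideals. The construction also gives a direct proof of their strengthening of Pt\'ak's Lemma.
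\end{abstract}

\maketitle

\section{Introduction}

The subsets of $\om$ along which a given series in a Banach space converges unconditionally form an ideal, and the complexity of this ideal reflects the geometry of the space. This connection was studied by Drewnowski and Labuda (\cite{DL}) and by Borodulin-Nadzieja, Farkas, and Plebanek (\cite{BFP}). It is especially close for the spaces $X_\mc{F}$ and the $\mc{F}$-ideals built from a cover $\mc{F}$ of $\om$ by finite sets. Borodulin-Nadzieja and Farkas showed in \cite[Theorem 6.3]{BF} that four conditions coincide here: (1) $\mc{F}$ is precompact; (2) $X_\mc{F}$ is $c_0$-saturated; (3) $X_\mc{F}$ contains no copy of $\ell_1$; (4) no non-trivial $\mc{F}$-ideal is $F_\sigma$.

The difficult implication is (1)$\to$(4) (see also the footnote to \cite[Theorem 1.1]{Zoo}), and the only earlier proof of it known to us is the one in \cite{BF}. That proof takes a counterexample of least Cantor-Bendixson rank, embeds $X_\mc{F}$ in a space $C(K)$, identifies $K$ with an ordinal by the Mazurkiewicz-Sierpi\'nski theorem, and reaches a contradiction through four claims. It relies on Solecki's description of $F_\sigma$ P-ideals and on results about nowhere tall ideals and generalized density ideals. The implication (1)$\to$(2) is derived there from a separate source, the theorem of Pe\l czy\'nski and Semadeni (\cite{PS}) on $C(K)$ for countable compact $K$.

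\medskip
In this note all these tools are replaced by Lemma \ref{greedy}. We go through the terms of a series and keep a term whenever the mass of every $F\in\mc{F}$ stays at most $\eps(1-2^{-|F|})$. The resulting subseries is bounded by $\eps$. As the bound strictly increases with $|F|$, compactness shows that a convergent subseries would leave room for one more small term. So the subseries diverges, and both (2) and (4) follow quickly. The implication (1)$\to$(4) is proved from the definitions alone. For (1)$\to$(2) we quote only the usual reduction to block sequences.

The idea of the lemma has its roots in renorming theory. Perturbing a countable norming family by strictly monotone weights, so that its limit points become strictly non-norming, is a device of Fonf (see \cite[Lemma 3]{FPST}). Finding $c_0$ by extending a bounded sum for as long as possible is in the spirit of the theorems of Fonf (\cite{Fonf}) and of Pechanec, Whitfield, and Zizler (\cite{PWZ}) on polyhedral norms and on norms depending locally on finitely many coordinates. What we add is the observation that, with $|F|$ determining the weight, this idea applies to subseries of a prescribed series, and hence to ideals. The last step of (1)$\to$(4) is a standard diagonal argument (compare \cite[Section 3]{Sol}), and the three easy implications are proved as in \cite{BF}.

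\medskip
In Section \ref{basics} we fix the notation. In Section \ref{main} we prove the lemma and the theorem. In Section \ref{ptak} we apply the lemma to Pt\'ak's Lemma.

\section{Basics of families, spaces, and ideals}\label{basics}

We identify $n\in\om$ with $\{0,\dots,n-1\}$ and $\mc{P}(\om)$ with the compact metrizable space $2^\om$. A family $\mc{F}\subseteq[\om]^{<\om}$ is \emph{precompact} if its closure $\overline{\mc{F}}$ consists of finite sets. We write $\mc{F}^\downarrow$ for the family of all subsets of members of $\mc{F}$, and call $\mc{F}$ \emph{hereditary} if $\mc{F}=\mc{F}^\downarrow$.

\begin{fact}\label{cluster}
Let $\mc{C}\subseteq\mc{P}(\om)$ and $A\subseteq\om$. If each finite subset of $A$ is contained in a member of $\mc{C}$, then $A$ is contained in a member of $\overline{\mc{C}}$. In particular, if $\mc{F}$ is precompact, then so is $\mc{F}^\downarrow$.
\end{fact}
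\begin{proof}
Choose $C_n\in\mc{C}$ with $A\cap n\subseteq C_n$. Any cluster point of $(C_n)$ contains $A$. For the second statement take $\mc{C}=\mc{F}$ and $A\in\overline{\mc{F}^\downarrow}$.
\end{proof}

Let $\mc{F}\subseteq[\om]^{<\om}$ cover $\om$. For $x\in\mbb{R}^\om$ and a finite $F\subseteq\om$ put
\[ |x|(F)=\sum_{i\in F}|x(i)|\quad\text{and}\quad \|x\|=\sup\big\{|x|(F)\colon F\in\mc{F}\big\}\in[0,\infty]. \]
Replacing $\mc{F}$ by $\mc{F}^\downarrow$ does not change $\|\cdot\|$. Let $P_A(x)$ agree with $x$ on $A$ and vanish elsewhere. The Banach space associated with $\mc{F}$ is the completion of $(c_{00},\|\cdot\|)$, that is,
\[ X_\mc{F}=\big\{x\in\mbb{R}^\om\colon \|P_{\om\setminus m}(x)\|\to 0\big\}, \]
and the unit vectors $e_n$ form a normalized unconditional basis of it. The following properties are immediate from the definitions, and we use them without comment:
\begin{itemize}
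\item[(a)] $\sup_i|x(i)|\leq\|x\|\leq\sum_i|x(i)|$ and $\|x\|=\sup_m\|P_m(x)\|$;
\item[(b)] if $|x(i)|\leq|y(i)|$ for all $i$, then $\|x\|\leq\|y\|$, and $y\in X_\mc{F}$ implies $x\in X_\mc{F}$.
\end{itemize}

If $y_n\in c_{00}$ ($n\in\om$) have pairwise disjoint supports and $A\subseteq\om$, then $y_A\in\mbb{R}^\om$ denotes the coordinatewise sum $\sum_{n\in A}y_n$. For finite sets, $E<F$ means $\max E<\min F$. A \emph{block sequence} is a sequence of non-zero vectors $y_n\in c_{00}$ with $\mrm{supp}(y_0)<\mrm{supp}(y_1)<\cdots$.

A Banach space is \emph{$c_0$-saturated} if each of its infinite dimensional closed subspaces contains an isomorphic copy of $c_0$. We need the following textbook result of Bessaga and Pe\l czy\'nski, which holds for any space with a basis.

\begin{fact}[{see \cite[Proposition 1.a.11]{LT}}]\label{block}
Every infinite dimensional closed subspace of $X_\mc{F}$ contains an isomorphic copy of the closed span of a normalized block sequence.
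\end{fact}

The \emph{$\mc{F}$-ideals} are the ideals
\[ \mc{I}_{\mc{F},\tau}=\big\{A\subseteq\om\colon P_A(\tau)\in X_\mc{F}\big\},\qquad \tau=(\tau_n)\in(0,\infty)^\om. \]
In other words, $A\in\mc{I}_{\mc{F},\tau}$ iff $\varphi(A\setminus m)\to 0$, where $\varphi(A)=\|P_A(\tau)\|$. Being a supremum of measures, $\varphi$ is monotone and countably subadditive. An ideal is \emph{trivial} (a trivial modification of $\mrm{Fin}$, in the terminology of \cite{BF}) if it equals $\{A\subseteq\om\colon A\cap T\text{ is finite}\}$ for some $T\subseteq\om$. This includes $\mc{P}(\om)$.

\section{Spaces and ideals of precompact families}\label{main}

\begin{lem}\label{greedy}
Let $\mc{F}$ be a precompact cover of $\om$, let $y_n\in c_{00}$ have pairwise disjoint supports, and put $S_\de=\{n\colon\|y_n\|<\de\}$. Assume that $y_{S_\de}\notin X_\mc{F}$ for every $\de>0$. Then for every $\eps>0$ there is an $A\subseteq\om$ such that $\|y_A\|\leq\eps$ and $y_A\notin X_\mc{F}$.
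\end{lem}
\begin{proof}
By Fact \ref{cluster} we may take $\mc{F}$ to be hereditary. Let $\theta(m)=\eps(1-2^{-m})$, and call $B\subseteq\om$ \emph{admissible} if
\[ |y_B|(F)\leq\theta(|F|)\quad\text{for every }F\in\mc{F}. \]
Starting from the empty set, go through $n=0,1,2,\dots$ and add $n$ whenever the enlarged set is still admissible. Let $A$ be the resulting set. Each $F$ meets only finitely many supports, so $A$ is admissible, and in particular $\|y_A\|\leq\eps$. Subsets of admissible sets are admissible, so $A\cup\{n\}$ is not admissible for any $n\notin A$.

Suppose that $y_A\in X_\mc{F}$. Since $y_{S_\de}\notin X_\mc{F}$, each set $S_\de\setminus A$ is infinite. Hence there are $n_0<n_1<\cdots$ outside $A$ with $\|y_{n_k}\|\to 0$. Choose $F_k\in\mc{F}$ such that
\[ \theta(|F_k|)<|y_A|(F_k)+|y_{n_k}|(F_k). \]
As $A$ is admissible, $F_k$ meets $\mrm{supp}(y_{n_k})$, and so $\max F_k\to\infty$. By precompactness, after passing to a subsequence, $(F_k)$ converges to a finite set $R$. Then $R\subsetneq F_k$ for all large $k$, which also shows that $R\in\mc{F}$. Moreover $\min(F_k\setminus R)\to\infty$, so $|y_A|(F_k\setminus R)\to 0$ because $y_A\in X_\mc{F}$. For large $k$ we get
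\[ \theta(|R|+1)\leq\theta(|F_k|)<|y_A|(R)+|y_A|(F_k\setminus R)+\|y_{n_k}\|. \]
The right-hand side tends to $|y_A|(R)\leq\theta(|R|)$. This is impossible, since $\theta$ is strictly increasing.
\end{proof}

\begin{thm}[{Borodulin-Nadzieja and Farkas, \cite[Theorem 6.3]{BF}}]\label{thm}
For a cover $\mc{F}\subseteq[\om]^{<\om}$ of $\om$ the following conditions are equivalent:
\begin{itemize}
\item[(1)] $\mc{F}$ is precompact.
\item[(2)] $X_\mc{F}$ is $c_0$-saturated.
\item[(3)] $X_\mc{F}$ contains no copy of $\ell_1$ (equivalently, $(e_n)$ is shrinking).
\item[(4)] No non-trivial $\mc{F}$-ideal is $F_\sigma$.
\end{itemize}
\end{thm}

The two formulations of (3) agree by James's classical theorem that an unconditional basis is shrinking iff the space does not contain $\ell_1$ (see \cite[Theorem 1.c.9]{LT}). We work with the first one.

\begin{proof}
(1)$\to$(2): By Fact \ref{block} it suffices to find $c_0$ in the closed span $U$ of a given normalized block sequence $(u_n)$. For this it is enough to find a block sequence $(v_j)$ in $U$ with $c=\inf_j\|v_j\|>0$ and $\|v_\om\|<\infty$, because then
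\[ c\max_j|a_j|\leq\Big\|\sum_j a_jv_j\Big\|\leq\|v_\om\|\max_j|a_j|\quad\text{for all }(a_j)\in c_{00}. \]

If $\|u_\om\|<\infty$, take $v_j=u_j$. Otherwise split $\om$ into finite intervals $I_1<I_2<\cdots$ with $\|u_{I_k}\|\geq k$, and put $y_n=u_n/k$ for $n\in I_k$. Each $S_\de$ is cofinite and $\|y_{I_k}\|\geq 1$ for all $k$, so $y_{S_\de}\notin X_\mc{F}$. Lemma \ref{greedy} gives an $A$ with $\|y_A\|\leq 1$ and $y_A\notin X_\mc{F}$. The latter means that $\inf_m\|y_{A\setminus m}\|>0$, so there are finite subsets $B_0<B_1<\cdots$ of $A$ with $\inf_j\|y_{B_j}\|>0$. Take $v_j=y_{B_j}$, and note that $\|v_\om\|\leq\|y_A\|\leq 1$.

\smallskip
(2)$\to$(3): The space $\ell_1$ contains no copy of $c_0$.

\smallskip
(3)$\to$(1) and (4)$\to$(1): Assume that $\overline{\mc{F}}$ has an infinite member $D=\{d_0<d_1<\cdots\}$. Each finite subset of $D$ is contained in a member of $\mc{F}$, hence
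\[ \sum_{i\in D}|x(i)|\leq\|x\|\leq\sum_{i\in\om}|x(i)|\quad\text{for all }x\in\mbb{R}^\om. \]
Thus $(e_i)_{i\in D}$ spans $\ell_1$, and (3) fails. Next let $\tau_{d_k}=1/(k+1)$, and let $\tau_n=2^{-n}$ for $n\notin D$. By the same inequalities, $\mc{I}_{\mc{F},\tau}=\{A\colon\sum_{n\in A}\tau_n<\infty\}$. This is the union of the closed sets $\{A\colon\sum_{n\in A}\tau_n\leq m\}$, so it is $F_\sigma$. It does not contain $\om$, and since $\tau_n\to0$, every infinite set has an infinite subset belonging to it. No trivial ideal has both these properties, so (4) fails.

\smallskip
(1)$\to$(4): Let $\mc{I}=\mc{I}_{\mc{F},\tau}$ be non-trivial and put $y_n=\tau_ne_n$. Then $\|y_A\|=\varphi(A)$ and $S_\de=\{n\colon\tau_n<\de\}$. Every member of $\mc{I}$ has only finitely many points outside $S_\de$. So if some $S_\de$ belonged to $\mc{I}$, then $\mc{I}$ would be the trivial ideal $\{A\colon A\setminus S_\de\text{ is finite}\}$. Therefore Lemma \ref{greedy} applies, and it gives sets $A_k\notin\mc{I}$ with $\varphi(A_k)\leq2^{-k}$ for $k\in\om$.

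Suppose that $\mc{I}=\bigcup_{k\in\om}\mc{C}_k$ with each $\mc{C}_k$ closed. As $A_k\notin\mc{I}$, no member of $\mc{C}_k$ contains $A_k$. By Fact \ref{cluster} there is a finite $E_k\subseteq A_k$ which is contained in no member of $\mc{C}_k$. The set $E=\bigcup_kE_k$ then belongs to no $\mc{C}_k$. However, whenever $E_0\cup\dots\cup E_k\subseteq m$, we have
\[ \varphi(E\setminus m)\leq\sum_{j>k}\varphi(E_j)\leq2^{-k}. \]
Hence $E\in\mc{I}$, a contradiction.
\end{proof}

\section{An application to Pt\'ak's Lemma}\label{ptak}

Pt\'ak's Lemma (\cite{Ptak}) says that if $\mc{F}$ is compact and hereditary and $\eps>0$, then some finitely supported probability measure on $\om$ gives mass less than $\eps$ to every member of $\mc{F}$. In \cite[Section 7]{BF} it is deduced from (1)$\to$(4) that this measure can be chosen to be a normalized restriction of any prescribed infinite measure whose point masses tend to $0$. The authors remark that they do not see a more direct argument. Lemma \ref{greedy} provides one.

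\begin{cor}
Let $\mc{F}\subseteq[\om]^{<\om}$ be precompact, let $\mu$ be a measure on $\om$ with finite point masses such that $\mu(\om)=\infty$ and $\mu(\{n\})\to0$, and let $\eps>0$. Then there is an $A\subseteq\om$ such that $\mu(A)=\infty$ and $\mu(A\cap F)\leq\eps$ for all $F\in\mc{F}$. In particular, there is a finite $E\subseteq\om$ such that $\mu(E\cap F)<\eps\mu(E)$ for all $F\in\mc{F}$.
\end{cor}
\begin{proof}
Adding all singletons preserves precompactness, so we may assume that $\mc{F}$ covers $\om$. Put $y_n=\mu(\{n\})e_n$, so that $\|y_A\|=\sup_{F\in\mc{F}}\mu(A\cap F)$. If $y_\om\in X_\mc{F}$, take $A=\om\setminus m$ for a large $m$. Otherwise Lemma \ref{greedy} applies, because each $S_\de$ is cofinite. It gives an $A$ with $\|y_A\|\leq\eps$ and $y_A\notin X_\mc{F}$, and $\mu(A)=\infty$ follows from $\ell_1\subseteq X_\mc{F}$. Finally, let $E$ be any finite subset of $A$ with $\mu(E)>1$.
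\end{proof}

\begin{thebibliography}{BNFJP24}

\bibitem[BNF20]{BF} P. Borodulin-Nadzieja and B. Farkas, \emph{Analytic P-ideals and Banach spaces}, J. Funct. Anal. 279 (2020), no. 8, 108702; arXiv:1905.13484.

\bibitem[BNFJP24]{Zoo} P. Borodulin-Nadzieja, B. Farkas, S. Jachimek, and A. Pelczar-Barwacz, \emph{The Zoo of combinatorial Banach spaces}, arXiv:2404.01733.

\bibitem[BNFP15]{BFP} P. Borodulin-Nadzieja, B. Farkas, and G. Plebanek, \emph{Representations of ideals in Polish groups and in Banach spaces}, J. Symb. Log. 80 (2015), 1268--1289.

\bibitem[DL10]{DL} L. Drewnowski and I. Labuda, \emph{Ideals of subseries convergence and copies of $c_0$ in Banach spaces}, in: Vector measures, integration and related topics, Oper. Theory Adv. Appl. 201, Birkh\"auser, 2010.

\bibitem[Fon81]{Fonf} V. P. Fonf, \emph{Polyhedral Banach spaces}, Mat. Zametki 30 (1981), 627--634.

\bibitem[FPST13]{FPST} V. P. Fonf, A. J. Pallar\'es, R. J. Smith, and S. Troyanski, \emph{Polyhedrality in pieces}, arXiv:1302.0160.

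\bibitem[LT77]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I: Sequence spaces}, Springer, 1977.

\bibitem[PS59]{PS} A. Pe\l czy\'nski and Z. Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. 18 (1959), 211--222.

\bibitem[Pt\'a59]{Ptak} V. Pt\'ak, \emph{A combinatorial lemma on systems of inequalities and its application to analysis}, Czechoslovak Math. J. 9 (1959), 629--630.

\bibitem[PWZ81]{PWZ} J. Pechanec, J. H. M. Whitfield, and V. Zizler, \emph{Norms locally dependent on finitely many coordinates}, An. Acad. Brasil. Ci\^enc. 53 (1981), 415--417.

\bibitem[Sol99]{Sol} S. Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic 99 (1999), 51--72.

\end{thebibliography}

\end{document}
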